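\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{lmodern}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hn}{H}
\newcommand{\gr}{\operatorname{gr}_\hbar}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\mathbb{C}^\hbar}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Dc}{\mathsf{D}^b_{\mathrm{coh}}}
\newcommand{\Dq}{\mathsf{D}_{\mathrm{qcc}}}
\newcommand{\Hqe}{\mathrm{Hqe}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\Lte}{\otimes^{\mathrm{L}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
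\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{Rem}[thm]{Remark}
\newtheorem{Notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Existence of Fourier-Mukai kernels]{Existence of Fourier-Mukai kernels in the quantized setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on arbitrary smooth complex algebraic varieties, a $\C[[\hbar]]$-linear exact functor between bounded derived categories of DQ-modules with coherent cohomology is fully faithful (resp.\ an equivalence) if and only if it is the integral transform of a coherent DQ-kernel whose graded kernel induces a fully faithful functor (resp.\ an equivalence). The kernel is unique.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Orlov \cite{Orl}, a fully faithful exact functor between the derived categories of two smooth projective varieties is an integral transform. This has been extended to twisted, singular and supported situations \cite{CS07,LO,CS14}, to smooth proper varieties \cite{Ola} and to more general base rings \cite{Peng}. For DQ-modules, integral transforms were set up by Kashiwara and Schapira \cite{KS}, and quantized equivalences were constructed in \cite{BBP,ABP}. Petit \cite[Thm.~3.16]{Pet} showed that, on smooth \emph{projective} varieties, the transform of a \emph{given} coherent DQ-kernel $\cK$ is fully faithful, or an equivalence, exactly when the transform of $\gr\cK$ is. Chen then asked whether every equivalence between derived categories of coherent DQ-modules has a kernel \cite[Question~1.6]{Chen}. The closest result we know of is due to Gepner and Petit \cite{GP}. It provides kernels for linear functors of $\infty$-categories, and so does not apply to a functor given only between triangulated categories.

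Our main result, Theorem \ref{main}, removes both hypotheses from Petit's theorem. On any smooth complex algebraic varieties, proper or not, a $\C[[\hbar]]$-linear exact functor $F:\Dc(\cA_2)\to\Dc(\cA_1)$ is fully faithful (resp.\ an equivalence) if and only if $F\simeq\Phi_\cK$ for a coherent kernel $\cK$, necessarily unique, such that $\Phi_{\gr\cK}$ is fully faithful (resp.\ an equivalence). This answers Chen's question. For the kernel to exist, it is even enough that $F$ create no negative extensions between coherent sheaves (Theorem \ref{repres}). This is the condition of Canonaco and Stellari \cite{CS07}, and it cannot be omitted. On proper varieties, an equivalence which is only $\C$-linear also has a kernel, after a change of the parameter $\hbar$ (Corollary \ref{clinear}).

The proof first builds a kernel which represents $F$ on $\hbar$-torsion modules. This uses \cite{GP} and the truncation of dg categories employed by Lunts and Orlov \cite{LO}. Most of the work consists in showing that $F$ is determined by its values on these modules. For torsion complexes we adapt Orlov's induction \cite[Prop.~2.16]{Orl}, with thickenings in the direction of $\hbar$ in place of an ample sequence. Passing to the limit gives an isomorphism which is natural only up to morphisms divisible by all powers of $\hbar$, and on a non-proper variety there is no reason for those to vanish. We remove this error by a fixed point argument, suggested by the d\'ecalage functor of Berthelot and Ogus \cite[\S 8]{BOg}.

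Section \ref{sec:prel} collects what we need on complete, torsion and qcc modules. In Section \ref{sec:rigid} we extend morphisms of functors from torsion modules to all coherent complexes. In Section \ref{sec:FM} we construct kernels and prove the main theorem. An appendix contains the lifting statement for dg categories.

\section{Preliminaries on DQ-modules}\label{sec:prel}

\subsection{DQ-modules}
Varieties are smooth, connected and separated over $\C$, and carry the Zariski topology. We put $\Ch=\C[[\hbar]]$ and write ${}_mQ$ for the kernel of $\hbar^m$ on a module $Q$. Morphisms of exact functors are required to commute with the shift. Essentially small categories are treated as small.

Let $X$ be a variety with a DQ-algebroid $\cA_X$. As in \cite[\S 2.1]{Pet}, we identify $\cA_X/\hbar\cA_X$ with $\cO_X$. We then have the functor $\gr=\cO_X\Lte_{\cA_X}(\cdot)$ and the restriction of scalars $\iota:\Der(\cO_X)\to\Der(\cA_X)$. The latter identifies coherent $\cO_X$-modules with coherent $\cA_X$-modules killed by $\hbar$. By \cite[Prop.~2.3.6]{KS} there are adjunctions
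\begin{equation}\label{adj}
\Hom(M,\iota N)\simeq\Hom(\gr M,N),\quad \Hom(\iota N[-1],M)\simeq\Hom(N,\gr M).
\end{equation}
The unit $\pi_M$ of the first one lies in a distinguished triangle
\begin{equation}\label{tri}
M\xrightarrow{\ \hbar\ }M\xrightarrow{\pi_M}\iota\gr M\xrightarrow{+1}.
\end{equation}
We write $\Der_X=\Dc(\cA_X)$. We use freely that $\Dc(\cO_X)$ is the bounded derived category of coherent sheaves. Nothing of the kind is assumed for $\Der_X$.

\begin{lemma}\label{thick}
Every $N\in\Dc(\cO_X)$ lies in the thick envelope of $\gr\iota N$.
\end{lemma}

\begin{proof}
The complex of bimodules $\cO_X\Lte_{\cA_X}\cO_X$ has cohomology $\cO_X$ in degrees $-1$ and $0$. This gives a triangle $N[1]\to\gr\iota N\to N\xrightarrow{o}N[2]$. By the octahedral axiom, the cone of $o^n:N\to N[2n]$ lies in the thick envelope of $\gr\iota N$. Since $X$ is smooth, $o^n=0$ for large $n$, and then $N[1]$ is a summand of this cone.
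\end{proof}

\subsection{Complete modules}
An object $M\in\Der(\cA_X)$ is cohomologically complete if $\mathrm{R}\mathcal{H}om_{\cA_X}(\cA_X[\hbar^{-1}],M)=0$. Such objects are preserved by direct images, and $\gr$ is conservative on them \cite[Prop.~1.5.12, Cor.~1.5.9]{KS}.

\begin{prop}[{\cite[Thms.~1.6.1, 1.6.4]{KS}, \cite[Prop.~3.11]{Pet}}]\label{cohcrit}
An object $M\in\Der(\cA_X)$ belongs to $\Der_X$ if and only if it is cohomologically complete and $\gr M\in\Dc(\cO_X)$.
\end{prop}

A $\Ch$-module or complex $Q$ is \emph{derived complete} if $\RHom_{\Ch}(\C((\hbar)),Q)=0$. We use the following facts from \cite[Tag 091N]{St}. The cohomology modules of a derived complete complex are derived complete. Derived complete modules are stable under products, kernels and cokernels. For such a module, the map $Q\to\varprojlim Q/\hbar^nQ$ is surjective. We denote its kernel by $Q^\infty=\bigcap_n\hbar^nQ$.

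\begin{lemma}\label{complete}
\begin{enumerate}[(i)]
\item For $M,N\in\Der_X$, the module $\Hom(M,N)$ is derived complete.
\item A submodule $J$ of a derived complete module such that $J=\hbar J$ is zero.
\item If $Q$ is derived complete, so is $Q^\infty$. Moreover $1-\hbar\Theta$ is bijective for every $\Ch$-linear map $\Theta:Q\to Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The complex $\RHom(M,N)$ is derived complete because $N$ is cohomologically complete.

(ii) Every element of $J$ is the image of $1$ under a linear map $\C((\hbar))\to J$.

(iii) The module $Q^\infty$ is the kernel of $Q\to\prod_nQ/\hbar^nQ$. The kernel and the cokernel of $1-\hbar\Theta$ vanish by (ii).
\end{proof}

\subsection{Torsion modules}
Let $\sC_X$ be the abelian category of coherent $\cA_X$-modules killed by a power of $\hbar$. Let $\sT_X\subset\Der_X$ consist of the complexes with cohomology in $\sC_X$. These are the objects $M$ with $\hbar^m\id_M=0$ for some $m$. Each of them is an iterated extension of shifts of objects $\iota N$, with $N$ a coherent sheaf.

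\begin{lemma}\label{covers}
Let $M\in\sC_X$.
\begin{enumerate}[(i)]
\item For every morphism $M\to L$ with $L\in\sT_X^{<0}$, there is an epimorphism $P\to M$ in $\sC_X$ such that $P\to L$ is zero.
\item For every $m\geq1$, there is an epimorphism $P\to M$ in $\sC_X$ which vanishes on ${}_mP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The objects $L$ for which this holds for all $M$ are stable under extensions. So let $L=\iota N[k]$, with $N$ a coherent sheaf and $k\geq1$. If $k=1$, take for $P$ the fibre of $M\to L$.

If $k\geq2$, let $E$ be the cone of the adjoint morphism $\gr M[-k]\to N$, whose source lies in degrees $\geq1$. Then $E$ is represented by a complex of coherent sheaves in degrees $\geq0$. The composite $N\to E\to E^0$ is injective and kills $\gr M[-k]\to N$. Hence $M\to L$ factors through $\iota(E^0/N)[k-1]$, and we conclude by induction on $k$.

(ii) By composing $m$ epimorphisms we reduce to $m=1$. Represent $\gr M$ by a complex of coherent sheaves $E^{-1}\to E^0$. The projection $\gr M\to E^{-1}[1]$ is injective on $\Hn^{-1}(\gr M)={}_1M$. Let $P$ be the fibre of the adjoint morphism $M\to\iota E^{-1}[1]$. It is an extension of $M$ by $\iota E^{-1}$. The composite $\gr P\to\gr M\to E^{-1}[1]$ is zero, hence so is ${}_1P\to{}_1M$.
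\end{proof}

\subsection{Qcc modules and kernels}
The category $\Dq(\cA_X)$ consists of the cohomologically complete objects $M$ such that $\gr M$ has quasi-coherent cohomology. It is compactly generated, and its subcategory of compact objects is $\sT_X$ (\cite{dgaff}, see also \cite[\S 2.4]{Pet}).

Let $X_1$ and $X_2$ be varieties with DQ-algebroids $\cA_1$ and $\cA_2$. We write $\Der_i$, $\sT_i$, $\sC_i$, $\cO_i$ for the objects attached to $X_i$, and $p_i$ for the projections of $X_1\times X_2$. The external product of $\cA_1$ and $\cA_2^{\mathrm{op}}$ is denoted by $\cA_{12^a}$. By \cite[\S 3.2]{Pet}, a kernel $\cK\in\Dq(\cA_{12^a})$ defines a functor
\[
\Phi_\cK:\Dq(\cA_2)\to\Dq(\cA_1),\quad M\mapsto \mathrm{R}p_{1*}\bigl((\cK\Lte_{p_2^{-1}\cA_2}p_2^{-1}M)^{\mathrm{cc}}\bigr).
\]
The cohomological completion $(\cdot)^{\mathrm{cc}}$ is superfluous for $M\in\Der_2$, since $M$ is then locally perfect. Associativity of the tensor product gives isomorphisms (cf.\ \cite[Prop.~3.1.4]{KS})
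\begin{equation}\label{commute}
\gr\circ\,\Phi_\cK\simeq\Phi_{\gr\cK}\circ\gr,\qquad\Phi_\cK\circ\iota\simeq\iota\circ\Phi_{\gr\cK},
\end{equation}
which carry $\Phi_\cK(\pi_M)$ to $\pi_{\Phi_\cK M}$. Thus the first adjunction in \eqref{adj} identifies the two maps
\begin{equation}\label{square}
\begin{aligned}
\Hom(M,\iota N)&\to\Hom(\Phi_\cK M,\Phi_\cK\iota N),\\
\Hom(\gr M,N)&\to\Hom(\Phi_{\gr\cK}\gr M,\Phi_{\gr\cK}N).
\end{aligned}
\end{equation}
If $\cK\in\Dc(\cA_{12^a})$ has support proper over $X_1$, then $\Phi_{\gr\cK}$ preserves $\Dc$. By Proposition \ref{cohcrit}, $\Phi_\cK$ then sends $\Der_2$ to $\Der_1$.

\begin{thm}[{Gepner--Petit, \cite[\S 4]{GP}}]\label{GP}
The categories $\Dq$ are the homotopy categories of presentable stable $\Ch$-linear $\infty$-categories. The assignment $\cK\mapsto\Phi_\cK$ underlies an equivalence between the $\infty$-category of qcc $\cA_{12^a}$-modules and that of $\Ch$-linear colimit preserving functors from qcc $\cA_2$-modules to qcc $\cA_1$-modules.
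\end{thm}

We use this theorem in dg form. Let $\Hqe$ be the localization of the category of small dg categories over $\Ch$ at the quasi-equivalences. Let $\sT_i^{\dg}$ be the dg category of compact qcc $\cA_i$-modules, so that $\Hn^0(\sT_i^{\dg})=\sT_i$. By compact generation and derived Morita theory \cite{Toen,Cohn}, Theorem \ref{GP} shows that $\cK\mapsto\Phi_\cK$ gives a bijection
\begin{equation}\label{morita}
\{\cK\in\Dq(\cA_{12^a})\mid\Phi_\cK(\sT_2)\subset\sT_1\}/{\simeq}\ \xrightarrow{\ \sim\ }\ \Hom_{\Hqe}(\sT_2^{\dg},\sT_1^{\dg}).
\end{equation}

\section{Morphisms of functors in the quantized setting}\label{sec:rigid}

In this section we fix $(X,\cA_X)$ and drop the index $X$ from $\Der_X$, $\sT_X$ and $\sC_X$. We extend morphisms of functors first from $\sC$ to $\sT$, and then from $\sT$ to $\Der$. No enhancement is used.

\begin{Notation}\label{setting}
\begin{enumerate}[(i)]
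\item $\sE$ is a $\Ch$-linear triangulated category whose Hom modules are derived complete.
\item $F,G:\Der\to\sE$ are $\Ch$-linear exact functors such that $\Hom(F\iota M,G\iota N[k])=0$ for all coherent $\cO_X$-modules $M,N$ and all $k<0$.
\item We put $B(M,N)=\Hom_\sE(FM,GN)$ and $B^\infty(M,N)=B(M,N)^\infty$. For $x\in B(M,N)$ and morphisms $f,g$ of $\Der$, we write $fxg$ for $G(f)\circ x\circ F(g)$.
\end{enumerate}
\end{Notation}

The bifunctor $B$ is cohomological and $\Ch$-linear in each variable. By d\'evissage, (ii) gives
\begin{equation}\label{vanish}
B(M,N)=0\quad\text{for }M\in\sT^{<j},\ N\in\sT^{\geq j},\ j\in\Z.
\end{equation}
A morphism of functors $F\to G$ is a family $\alpha_M\in B(M,M)$ such that $f\alpha_M=\alpha_Nf$ for every $f:M\to N$.

\subsection{Extension to torsion complexes}

\begin{prop}\label{torsion}
Every morphism $\alpha:F|_\sC\to G|_\sC$ extends uniquely to a morphism of exact functors $F|_\sT\to G|_\sT$.
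\end{prop}

\begin{proof}
Let $a<b$. We first show that a morphism of functors $\alpha$ defined on $\sT^{[a,b-1]}$ extends uniquely to $\sT^{[a,b]}$. Call the objects of $\sT^{[a,b-1]}$ \emph{short}. A \emph{presentation} of $M\in\sT^{[a,b]}$ is a distinguished triangle
\[
P[-b]\xrightarrow{u}M\xrightarrow{v}L\xrightarrow{w}P[1-b]
\]
with $P\in\sC$ and $\Hn^b(u)$ surjective. The objects $L$ and $P[1-b]$ are then short. Presentations exist, by Lemma \ref{covers}(i) applied to $\Hn^b(M)\to(\tau^{<b}M)[b+1]$. Composing $u$ with an epimorphism $P'\to P$ gives a \emph{refinement} $(u',v',w')$, and $v$ factors through $v'$. We need three facts.

\begin{enumerate}[(a)]
\item \emph{Given a presentation and a morphism $h$ from $M$ to a short object, there is a refinement such that $h$ factors through $v'$.} Apply Lemma \ref{covers}(i) to $hu$.

\item \emph{Given $M'\in\sT^{[a,b]}$, there is a presentation of $M$ such that $B(M',M)\to B(M',L)$ is injective.} Choose $m\geq1$ with $\hbar^m\id_{M'}=0$. The functor $S(N)=B(M',N[-b])$ on $\sC$ is left exact by \eqref{vanish}, and it is killed by $\hbar^m$. Hence $S({}_mN)=S(N)$. Refine any presentation by an epimorphism $P'\to P$ vanishing on ${}_mP'$, as in Lemma \ref{covers}(ii). Then $S(P')\to S(P)$ is zero. So $S(P')\to B(M',M)$ is zero, and the refinement has the required property.

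\item \emph{For every presentation, the equation $vx=\alpha_Lv$ has a solution $x\in B(M,M)$.} Indeed, $w\alpha_Lv=\alpha_{P[1-b]}wv=0$.
\end{enumerate}

Fix a presentation as in (b) for $M'=M$. We are forced to define $\alpha_M$ as the unique solution of (c). We claim that
\begin{equation}\label{short}
h\alpha_M=\alpha_Nh\quad\text{for every }h:M\to N\text{ with }N\text{ short},
\end{equation}
where $\alpha_N$ is the given morphism. Take a refinement as in (a), and a solution $x$ of (c) for it. Both $v$ and $h$ factor through $v'$, so $vx=\alpha_Lv$ and $hx=\alpha_Nh$. The first equality gives $x=\alpha_M$, and the second is then \eqref{short}.

Taking $h=\id$, we see that $\alpha$ is unchanged on short objects. Let $f:M'\to M$ be a morphism in $\sT^{[a,b]}$, and choose $v$ as in (b). By \eqref{short}, both $vf\alpha_{M'}$ and $v\alpha_Mf$ equal $\alpha_Lvf$. Hence $f\alpha_{M'}=\alpha_Mf$.

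Now start from $\alpha$ on $\sC$. By induction on $b$, the morphism $\alpha[-a]$ on $\sC[-a]$ extends uniquely to a morphism $\alpha^a$ on $\sT^{\geq a}$. By uniqueness the $\alpha^a$ are shifts of one another. To see that they glue, it suffices to check that $\alpha^0_{M[-1]}=\alpha_M[-1]$ for $M\in\sC$.

Rotate the presentation defining $\alpha^0_{M[-1]}$ to a triangle $L\to P\xrightarrow{p}M\xrightarrow{\delta}L[1]$, with $L\in\sC$ and $\delta=\pm v[1]$. Complete $(\alpha_L,\alpha_P)$ to a morphism of triangles by some $\gamma\in B(M,M)$. Then $(\gamma-\alpha_M)p=0$. Since $B(L[1],M)=0$, we get $\gamma=\alpha_M$. Thus $\delta\alpha_M=\alpha_L[1]\delta$, which says that $\alpha_M[-1]$ solves (c).
\end{proof}

\subsection{Steps and ladders}
We now construct linear maps between the modules $B^\infty(M,N)$. They will serve in the fixed point argument.

\begin{defi}
Let $j\in\Z$. A morphism $g$ of $\Der$ is a \emph{$j$-step} if
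\begin{enumerate}[(i)]
\item its cone is isomorphic to $\iota T$ for some $T\in\Dc(\cO_X)^{\geq j}$, and
\item $\gr(g)$ factors through an object of $\Dc(\cO_X)^{<j}$.
\end{enumerate}
\end{defi}

For instance, $\id_M$ is a $j$-step if $M\in\Der^{<j}$. By \eqref{tri}, $\hbar\id_M$ is a $j$-step if $M\in\Der^{>j}$.

\begin{lemma}\label{step}
Let $h:M\to N$ be a morphism of $\Der$ such that $\gr(h)$ factors through some $S\in\Dc(\cO_X)^{<j}$. Then $h=h'g$ for some $j$-step $g$ with source $M$ and some $h'$.
\end{lemma}

\begin{proof}
Represent $\gr M\to S$ by a map $E\to S$ of bounded complexes of coherent sheaves, with $S$ concentrated in degrees $<j$. Let $s:T\to E\simeq\gr M$ be the inclusion of the subcomplex formed by the terms of degree $\geq j$. Then $\gr(h)s=0$. By \eqref{adj}, $s$ corresponds to a morphism $s^\flat$, which we complete to a triangle
\[
\iota T[-1]\xrightarrow{s^\flat}M\xrightarrow{g}M'\to\iota T.
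\]
By adjunction $hs^\flat=0$, so $h$ factors through $g$. Likewise $gs^\flat=0$ gives $\gr(g)s=0$. Hence $\gr(g)$ factors through $E/T\in\Dc(\cO_X)^{<j}$.
\end{proof}

\begin{lemma}\label{division}
Let $g:M\to M'$ be a $j$-step and $t:N\to N'$ a $(j-1)$-step. Every element of $B^\infty(M',N')$ has the form $tq$ with $q\in B(M',N)$, and the rule $tq\mapsto qg$ defines a $\Ch$-linear map
\[
B^\infty(M',N')\to B^\infty(M,N).
\]
\end{lemma}

\begin{proof}
Let $\iota T$ be the cone of $t$. It is killed by $\hbar$, so $\hbar B(M',N')\subset tB(M',N)$.

Suppose that $tq=0$. Then $q$ is the image of some $y\in B(M',\iota T[-1])$. Since $\hbar y=0$, the triangle \eqref{tri} gives $y=y'\pi_{M'}$. The morphism $\pi_{M'}g=\iota(\gr g)\pi_M$ factors through an object of $\sT^{<j}$, whereas $\iota T[-1]\in\sT^{\geq j}$. By \eqref{vanish} we get $yg=0$, hence $qg=0$.

So $tq\mapsto qg$ is a well defined linear map on $tB(M',N)$. It sends $\hbar^{n+1}B(M',N')$ into $\hbar^nB(M,N)$ for every $n$.
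\end{proof}

\begin{defi}
A \emph{ladder} $\mathbf M$ from $M$ to $\widetilde M$ is a sequence of $j$-steps $g_j:M_{j+1}\to M_j$ $(j\in\Z)$ such that $g_j=\id_M$ for $j\gg0$ and $g_j=\hbar\id_{\widetilde M}$ for $j\ll0$.

A \emph{morphism of ladders} $\mathbf M\to\mathbf M'$ over $f:M\to M'$ is a sequence $f_j:M_j\to M'_j$ such that $f_jg_j=g'_jf_{j+1}$, with $f_j=f$ for $j\gg0$ and with $f_j$ equal to a fixed morphism $\tilde f$ for $j\ll0$.
\end{defi}

Finite direct sums of ladders are ladders.

\begin{lemma}\label{ladder}
Let $f:M\to M'$ be a morphism of $\Der$ and let $\mathbf M'$ be a ladder from $M'$. There are a ladder $\mathbf M$ from $M$ and a morphism $\mathbf M\to\mathbf M'$ over $f$. In particular (take $\mathbf M'=0$), there is a ladder from every object.
\end{lemma}

\begin{proof}
Choose $a<b$ such that $M\in\Der^{[a+1,b-1]}$, $g'_j=\id$ for $j\geq b$, and $g'_j=\hbar$ for $j\leq a$. For $j\geq b$ put $M_j=M$, $g_j=\id$ and $f_j=f$. For $j=b-1,\dots,a+1$ in turn, Lemma \ref{step} writes $g'_jf_{j+1}$ as $f_jg_j$, with $g_j$ a $j$-step. The cones of these steps lie in $\Der^{>a}$, hence so does $M_{a+1}$. For $j\leq a$ we may therefore put $M_j=M_{a+1}$, $g_j=\hbar$ and $f_j=f_{a+1}$.
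\end{proof}

For any two ladders $\mathbf M$ and $\mathbf M'$, Lemma \ref{division} gives linear maps
\[
\lambda_j:B^\infty(M_j,M'_{j-1})\to B^\infty(M_{j+1},M'_j),\qquad g'_{j-1}q\mapsto qg_j.
\]
They are identity maps for $|j|\gg0$. Composing all of them, we obtain
\[
\theta:B^\infty(\widetilde M,\widetilde M')\to B^\infty(M,M').
\]
We use the same letters $\lambda_j$ and $\theta$ for all pairs of ladders. Let $(f_j)$ be a morphism of ladders, $x\in B^\infty(M_j,M_{j-1})$ and $x'\in B^\infty(M'_j,M'_{j-1})$. Writing $x=g_{j-1}q$ and $x'=g'_{j-1}q'$, we find
\begin{equation}\label{lambda}
\lambda_j(f_{j-1}x)=f_j\lambda_j(x),\qquad\lambda_j(x'f_j)=\lambda_j(x')f_{j+1}.
\end{equation}

\subsection{Extension to coherent complexes}
A family $a=(a_M)_{M\in\Der}$ with $a_M\in B(M,M)$ is called \emph{almost natural} if
\[
d_a(f):=fa_M-a_{M'}f\in B^\infty(M,M')\quad\text{for every }f:M\to M'.
\]
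We have $d_a(fg)=fd_a(g)+d_a(f)g$ and $d_a(\id)=d_a(\hbar\id)=0$. For a ladder $\mathbf M$ from $M$, we can thus define $e_j\in B^\infty(M_{j+1},M_j)$ by
\[
e_j=0\ \text{ for }j\ll0,\qquad e_j=\lambda_j(e_{j-1})+d_a(g_j).
\]
This sequence is constant for $j\gg0$. We denote its final value by $e_a(\mathbf M)\in B^\infty(M,M)$. It is additive in $a$.

\begin{lemma}\label{formulas}
\begin{enumerate}[(i)]
\item For a morphism of ladders $\mathbf M\to\mathbf M'$ over $f$, we have
\[
d_a(f)=f\,e_a(\mathbf M)-e_a(\mathbf M')f+\hbar\,\theta(d_a(\tilde f)).
\]
\item A family $c$ with $c_M\in B^\infty(M,M)$ for all $M$ is almost natural, and $e_c(\mathbf M)=c_M-\hbar\,\theta(c_{\widetilde M})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $w_j=g'_jd_a(f_{j+1})-f_je_j+e'_jf_{j+1}$. By \eqref{lambda},
\[
\lambda_j(w_{j-1})=d_a(f_j)g_j-f_j\bigl(e_j-d_a(g_j)\bigr)+\bigl(e'_j-d_a(g'_j)\bigr)f_{j+1}.
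\]
Applying $d_a$ to $f_jg_j=g'_jf_{j+1}$ shows that the right-hand side is $w_j$. Now $w_j=\hbar d_a(\tilde f)$ for $j\ll0$, and $w_j=d_a(f)-fe_a(\mathbf M)+e_a(\mathbf M')f$ for $j\gg0$.

(ii) The first assertion is clear. Put $w_j=g_jc_{M_{j+1}}-e_j$. Then
\[
\lambda_j(w_{j-1})=c_{M_j}g_j-e_j+d_c(g_j)=w_j.
\]
Now $w_j=\hbar c_{\widetilde M}$ for $j\ll0$, and $w_j=c_M-e_c(\mathbf M)$ for $j\gg0$.
\end{proof}

\begin{prop}\label{coherent}
Every morphism of functors $\alpha:F|_\sT\to G|_\sT$ extends uniquely to a morphism of functors $F\to G$.
\end{prop}

\begin{proof}
(1) \emph{An almost natural extension.} For $M\in\Der$, choose triangles
\[
M\xrightarrow{\hbar^n}M\xrightarrow{\pi_n}M^{(n)}\xrightarrow{\partial_n}M[1]
\]
and morphisms $\rho_n:M^{(n+1)}\to M^{(n)}$ with $\rho_n\pi_{n+1}=\pi_n$ and $\partial_n\rho_n=\hbar\partial_{n+1}$. The objects $M^{(n)}$ lie in $\sT$. The elements $x_n=\alpha_{M^{(n)}}\pi_n$ satisfy $\rho_nx_{n+1}=x_n$. Hence $\partial_nx_n=\hbar\partial_{n+1}x_{n+1}$, and Lemma \ref{complete}(ii) gives $\partial_nx_n=0$.

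So $x_n=\pi_nz_n$ with $z_n\in B(M,M)$. Since $\pi_n(z_{n+1}-z_n)=0$, we have $z_{n+1}\equiv z_n$ modulo $\hbar^n$. The module $B(M,M)$ surjects onto its $\hbar$-adic completion, so there is $a_M\in B(M,M)$ with
\begin{equation}\label{approx}
\pi_na_M=\alpha_{M^{(n)}}\pi_n\quad\text{for all }n.
\end{equation}
A morphism $h:M\to T$ with $T\in\sT$ factors through some $\pi_n$, whence $ha_M=\alpha_Th$. In particular $a_T=\alpha_T$. For $f:M\to M'$, it also follows that $\pi_nd_a(f)=0$ for all $n$. Thus $a$ is almost natural.

Every natural extension of $\alpha$ satisfies \eqref{approx}. It therefore has the form $a-c$, with $c$ in the module
\[
\Pi=\prod_{M\in\Der}B^\infty(M,M).
\]
Conversely, $a-c$ agrees with $\alpha$ on $\sT$ for every $c\in\Pi$, because $B^\infty(T,T)=0$ for $T\in\sT$. We must show that $d_{a-c}=0$ for exactly one $c$.

(2) \emph{The fixed point.} Choose a ladder $\mathbf L(M)$ from each object $M$, ending at $\widetilde M$ say. Define $\Theta:\Pi\to\Pi$ by $(\Theta c)_M=\theta(c_{\widetilde M})$. If $d_{a-c}=0$, then
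\begin{equation}\label{normal}
e_{a-c}(\mathbf L(M))=0\quad\text{for all }M.
\end{equation}
By Lemma \ref{formulas}(ii), condition \eqref{normal} reads
\[
(1-\hbar\Theta)c=\bigl(e_a(\mathbf L(M))\bigr)_M.
\]
The module $\Pi$ is derived complete, so this equation has exactly one solution $c$ by Lemma \ref{complete}(iii). This proves uniqueness. For this solution, write $d=d_{a-c}$ and $e=e_{a-c}$.

(3) \emph{Naturality.} Let $f:M\to M'$. Apply Lemma \ref{ladder} to $(\id,f):M\to M\oplus M'$ and to the ladder $\mathbf L(M)\oplus\mathbf L(M')$. We get a ladder $\mathbf M$ from $M$, a morphism $(i_j):\mathbf M\to\mathbf L(M)$ over $\id_M$, and a morphism $(f_j):\mathbf M\to\mathbf L(M')$ over $f$. By Lemma \ref{formulas}(i) and \eqref{normal},
\[
0=e(\mathbf M)+\hbar\,\theta(d(\tilde\imath)),\qquad d(f)=f\,e(\mathbf M)+\hbar\,\theta(d(\tilde f)).
\]
Therefore
\begin{equation}\label{descent}
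d(f)=\hbar\bigl(\theta(d(\tilde f))-f\,\theta(d(\tilde\imath))\bigr).
\end{equation}
Fix $N,N'\in\Der$. Let $J\subset B^\infty(N,N')$ be the submodule generated by all elements $\varphi(d(f))$, where $f:M\to M'$ is any morphism of $\Der$ and $\varphi:B^\infty(M,M')\to B^\infty(N,N')$ is any $\Ch$-linear map. By \eqref{descent} we have $J=\hbar J$, so $J=0$. Taking $\varphi=\id$, we get $d(f)=0$ for every $f:N\to N'$.
\end{proof}

\begin{thm}\label{rigid}
In the situation of Notation \ref{setting}, every morphism $F|_\sC\to G|_\sC$ extends uniquely to a morphism of exact functors $F\to G$. The extension of an isomorphism is an isomorphism.
\end{thm}

\begin{proof}
Combine Propositions \ref{torsion} and \ref{coherent}. The extension commutes with the shift by the uniqueness in Proposition \ref{coherent}. If $F|_\sC\simeq G|_\sC$, the hypotheses also hold for the pairs $(G,F)$, $(F,F)$ and $(G,G)$. So the inverse extends too, and the two extensions are mutually inverse by uniqueness.
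\end{proof}

\section{Fourier-Mukai kernels in the quantized setting}\label{sec:FM}

In this section $X_1$ and $X_2$ are smooth complex algebraic varieties, not necessarily proper, with DQ-algebroids $\cA_1$ and $\cA_2$. We first construct kernels, and then compare a kernel with its graded kernel.

\subsection{Existence of kernels}
For proper varieties the next result is \cite[Thm.~3.12]{Pet}. For its commutative counterpart, see also \cite{BNP}.

\begin{prop}\label{kercoh}
Let $\cK\in\Dq(\cA_{12^a})$ satisfy $\Phi_\cK(\sT_2)\subset\sT_1$. Then $\cK$ belongs to $\Dc(\cA_{12^a})$, and its support is proper over $X_1$.
\end{prop}

\begin{proof}
Put $K=\gr\cK$. By \eqref{commute}, $\Phi_K$ sends $\Dc(\cO_2)$ to $\Dc(\cO_1)$. On a product of smooth varieties, $\Dc$ is the thick envelope of the external products $N\boxtimes N'$ of bounded coherent complexes \cite[Thm.~2.1.2, Lemma~3.4.1]{BVdB}. Convolution with $K$ sends such a product on $X_2\times X_2$ to $\Phi_K(N)\boxtimes N'$, and it sends $\cO_\Delta$ to $K$. Hence $K$ is bounded and coherent. So is $\cK$, by Proposition \ref{cohcrit}. The two have the same support $Z$, as $\gr$ is conservative.

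Consider the objects $Q\in\Dc(\cO_{X_1\times X_2})$ such that $\mathrm{R}p_{1*}(Q\Lte E)\in\Dc(\cO_1)$ for all $E\in\Dc(\cO_{X_1\times X_2})$. They form a thick tensor ideal. This ideal contains $K$, as one checks on external products $E$ by the projection formula. By \cite[Lemma~3.14]{Tho}, it contains every perfect complex supported in $Z$. In particular $p_{1*}\cO_C$ is coherent for every closed curve $C\subset Z$.

By Nagata's theorem, $Z$ is open and dense in a scheme $\overline Z$ proper over $X_1$. Suppose that $Z\neq\overline Z$, and choose an integral closed curve $\overline C\subset\overline Z$ meeting both $Z$ and its complement. The curve $C=\overline C\cap Z$ is not complete, so it is affine, and $C\to X_1$ is an affine morphism. This morphism is finite, since $p_{1*}\cO_C$ is coherent. Then $C$ is closed in $\overline C$, a contradiction.
\end{proof}

\begin{thm}\label{repres}
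Let $F:\Dc(\cA_2)\to\Dc(\cA_1)$ be a $\Ch$-linear exact functor such that
\begin{equation}\label{neg}
\Hom(F\iota M,F\iota N[k])=0
\end{equation}
for all coherent $\cO_2$-modules $M,N$ and all $k<0$. Then there is $\cK\in\Dc(\cA_{12^a})$, with support proper over $X_1$, such that $F\simeq\Phi_\cK$ as exact functors. The kernel $\cK$ is unique up to isomorphism.
\end{thm}

\begin{proof}
By linearity, $F$ sends $\sT_2$ to $\sT_1$. By Proposition \ref{lift} and \eqref{morita}, there is, up to isomorphism, exactly one qcc kernel $\cK$ such that $\Phi_\cK(\sT_2)\subset\sT_1$ and $\Phi_\cK|_{\sC_2}\simeq F|_{\sC_2}$. This proves uniqueness. By Proposition \ref{kercoh}, $\cK$ is coherent with support proper over $X_1$, so $\Phi_\cK$ sends $\Der_2$ to $\Der_1$. By Lemma \ref{complete}(i) and \eqref{neg}, Theorem \ref{rigid} applies with $\sE=\Der_1$ and $G=\Phi_\cK$. It gives $F\simeq\Phi_\cK$.
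\end{proof}

\begin{Rem}
Condition \eqref{neg} cannot be omitted. By \cite{RVN}, there are smooth projective varieties $X_1,X_2$ and a $\C$-linear exact functor $\Psi:\Dc(\cO_2)\to\Dc(\cO_1)$ which has no kernel. Take $\cA_i=\cO_i[[\hbar]]$ and $F=\iota\circ\Psi\circ\gr$, which is $\Ch$-linear. Composing $F$ with extension of scalars along $\cO_2\to\cA_2$ and with restriction along $\cO_1\to\cA_1$ gives back $\Psi$. If $F$ had a kernel, $\Psi$ would therefore lift to dg categories, and it would have a kernel by \cite[Thm.~8.15]{Toen}.
\end{Rem}

\subsection{Fully faithful functors and equivalences}
For projective varieties the following proposition is \cite[Thm.~3.16]{Pet}. The proof below uses neither duality nor adjoint kernels.

\begin{prop}\label{compare}
Let $\cK\in\Dc(\cA_{12^a})$ have support proper over $X_1$. Then $\Phi_\cK:\Der_2\to\Der_1$ is fully faithful (resp.\ an equivalence) if and only if $\Phi_{\gr\cK}:\Dc(\cO_2)\to\Dc(\cO_1)$ is.
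\end{prop}

\begin{proof}
Write $\Phi=\Phi_\cK$ and $\Phi_0=\Phi_{\gr\cK}$.

(1) Let $\Phi$ be fully faithful. Consider the objects $N'\in\Dc(\cO_2)$ such that $\Phi_0$ is bijective on $\Hom(N',N)$ for all $N\in\Dc(\cO_2)$. They form a thick subcategory, which contains $\gr(\Der_2)$ by \eqref{square}. By Lemma \ref{thick}, $\Phi_0$ is fully faithful. Its essential image is thick, since $\Dc(\cO_2)$ is idempotent complete. If $\Phi$ is an equivalence, this image contains $\gr(\Der_1)$ by \eqref{commute}. It is then all of $\Dc(\cO_1)$, again by Lemma \ref{thick}.

(2) Let $\Phi_0$ be fully faithful, and let $M,N\in\Der_2$. Put $U^k=\Hom(M,N[k])$ and $V^k=\Hom(\Phi M,\Phi N[k])$, and let $\varphi^k:U^k\to V^k$ be induced by $\Phi$. The triangle \eqref{tri} gives exact sequences
\[
0\to U^k/\hbar U^k\to\Hom(M,\iota\gr N[k])\to{}_1U^{k+1}\to0,
\]
which map to the analogous sequences for $V$. The maps on the middle terms are bijective by \eqref{square}. So for every $k$, the map $U^k/\hbar U^k\to V^k/\hbar V^k$ is injective and the map ${}_1U^k\to{}_1V^k$ is surjective.

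If $\varphi^k(x)=0$, we can therefore write $x=\hbar y$, and then $\varphi^k(y)=\varphi^k(z)$ with $\hbar z=0$. Thus $x=\hbar(y-z)\in\hbar\ker\varphi^k$. By Lemma \ref{complete}, every $\varphi^k$ is injective. The maps on the right-hand terms are then bijective, hence so are the maps on the left-hand terms. The cokernel $Q$ of $\varphi^k$ is thus derived complete with $Q=\hbar Q$, and it vanishes. So $\Phi$ is fully faithful.

Suppose moreover that $\Phi_0$ is an equivalence. By \eqref{commute}, the essential image of $\sT_2$ contains $\iota(\Dc(\cO_1))$, so $\Phi:\sT_2\to\sT_1$ is an equivalence. The functor $\Phi:\Dq(\cA_2)\to\Dq(\cA_1)$ preserves coproducts by Theorem \ref{GP}, and it is an equivalence on compact objects. Since both categories are compactly generated, it is an equivalence.

Given $N\in\Der_1$, write $N\simeq\Phi M$ with $M$ qcc. Then $\Phi(\iota\gr M)\simeq\iota\gr N$ is compact, so $\iota\gr M\in\sT_2$. Hence $\gr M\in\Dc(\cO_2)$, and $M\in\Der_2$ by Proposition \ref{cohcrit}.
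\end{proof}

We can now state the main theorem.

\begin{thm}\label{main}
Let $X_1$ and $X_2$ be smooth complex algebraic varieties with DQ-algebroids $\cA_1$ and $\cA_2$. For a $\Ch$-linear exact functor $F:\Dc(\cA_2)\to\Dc(\cA_1)$, the following are equivalent.
\begin{enumerate}[(i)]
\item $F$ is fully faithful (resp.\ an equivalence).
\item There is $\cK\in\Dc(\cA_{12^a})$, with support proper over $X_1$, such that $F\simeq\Phi_\cK$ and $\Phi_{\gr\cK}:\Dc(\cO_2)\to\Dc(\cO_1)$ is fully faithful (resp.\ an equivalence).
\end{enumerate}
In this case $\cK$ is unique up to isomorphism.
\end{thm}

\begin{proof}
A fully faithful functor satisfies \eqref{neg}. Apply Theorem \ref{repres} and Proposition \ref{compare}.
\end{proof}

Integral transforms are $\Ch$-linear, so linearity is a necessary hypothesis. For example, the substitution $\hbar\mapsto2\hbar$ gives an autoequivalence of $\Dc(\cO_X[[\hbar]])$ which has no kernel. For $\C$-linear equivalences on proper varieties, such substitutions are the only obstruction.

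If $\sigma$ is a $\C$-algebra automorphism of $\Ch$, let $\cA_1^\sigma$ be $\cA_1$ with $\Ch$ acting through $\sigma$. Expanding the local star-products in powers of $\sigma(\hbar)$ shows that it is a DQ-algebroid. It has the same modules as $\cA_1$.

\begin{cor}\label{clinear}
Let $X_1$ and $X_2$ be proper, and let $F:\Dc(\cA_2)\to\Dc(\cA_1)$ be a $\C$-linear exact equivalence. After replacing $\cA_1$ by $\cA_1^\sigma$ for a suitable $\sigma$, we have $F\simeq\Phi_\cK$ for a coherent kernel $\cK$ such that $\Phi_{\gr\cK}$ is an equivalence.
\end{cor}

\begin{proof}
We claim that, for $X$ proper, the ring of endomorphisms of the exact functor $\id_{\Der_X}$ is $\Ch$. Granting this, $F$ induces an automorphism $\sigma$ of $\Ch$ with $F(rf)=\sigma(r)F(f)$, and Theorem \ref{main} applies.

By Theorem \ref{rigid}, this ring is the centre $Z$ of the category $\sC_X$. By Lemma \ref{covers}(ii), no power of $\hbar$ vanishes in $Z$, so $\Ch\subset Z$. Let $z\in Z$. Subtracting a constant, we may assume that $z$ vanishes on $\iota\cO_X$. Every coherent sheaf is a quotient of a finite sum of ideal sheaves, so $z$ vanishes on all modules killed by $\hbar$. Thus $z(P)\subset\hbar P$ for all $P\in\sC_X$.

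For $M\in\sC_X$, choose an epimorphism $p:P\to M$ vanishing on ${}_1P$. The composite
\[
P\xrightarrow{z}\hbar P\simeq P/{}_1P\to M
\]
vanishes on $\ker p$, because $z(\ker p)\subset\hbar\ker p$. It induces $z'_M:M\to M$ with $\hbar z'_M=z_M$. Given $f:M\to M'$ and such epimorphisms $P\to M$ and $P'\to M'$, comparison with $P\times_{M'}P'\to M$ gives $fz'_M=z'_{M'}f$. So $z'\in Z$, and we have shown that $Z=\C+\hbar Z$. Iterating, every element of $Z$ is congruent to one power series modulo all the ideals $\hbar^nZ$. It equals this series, since each object of $\sC_X$ is killed by a power of $\hbar$.
\end{proof}

\begin{Rem}
Suppose that in Corollary \ref{clinear} the varieties are projective, and that one of them has ample or anti-ample canonical bundle. Then $X_1\simeq X_2$, by the reconstruction theorem of \cite{BO}. For $\cA_i=\cO_i[[\hbar]]$ this is \cite[Thm.~1.2]{Chen}.
\end{Rem}

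\begin{Rem}
Part (1) of the proof of Proposition \ref{compare} rests on \eqref{commute}, \eqref{square} and Lemma \ref{thick}. These hold on compact complex manifolds, with $\cA_X/\hbar\cA_X$ in place of $\cO_X$. The opposite implication in that setting is \cite[Rem.~3.17]{Pet}. Hence Petit's theorem holds in both directions on compact complex manifolds. We make no claim about the existence of kernels in the analytic case.
\end{Rem}

\section{Appendix}

We prove the lifting statement used in Theorem \ref{repres}. The method is that of Lunts and Orlov \cite{LO}.

\begin{prop}\label{lift}
Let $F:\sT_2\to\sT_1$ be a $\Ch$-linear exact functor satisfying \eqref{neg}. There is a unique morphism $\phi:\sT_2^{\dg}\to\sT_1^{\dg}$ in $\Hqe$ such that $\Hn^0(\phi)|_{\sC_2}\simeq F|_{\sC_2}$.
\end{prop}

\begin{proof}
View $\sC=\sC_2$ as a dg category over $\Ch$ concentrated in degree $0$.

(1) Let $\mathcal B\subset\sT_1^{\dg}$ be the full dg subcategory of objects isomorphic in $\sT_1$ to some $FM$ with $M\in\sC$. By \eqref{neg} and d\'evissage, its Hom complexes have no negative cohomology. So $\tau^{\leq0}\mathcal B\to\Hn^0(\mathcal B)$ is a quasi-equivalence, and the diagram
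\[
\sC\xrightarrow{F}\Hn^0(\mathcal B)\xleftarrow{\ \sim\ }\tau^{\leq0}\mathcal B\to\sT_1^{\dg}
\]
defines a lift $\psi$ of $F|_\sC$ to $\Hqe$.

This lift is unique. Indeed, any lift factors through $\mathcal B$. Applying $\tau^{\leq0}$, we see that it factors through $\tau^{\leq0}\mathcal B\simeq\Hn^0(\mathcal B)$. Finally, morphisms in $\Hqe$ between categories concentrated in degree $0$ are isomorphism classes of linear functors.

(2) The dg category of bounded complexes in $\sC$ is the pretriangulated hull of $\sC$, so $\psi$ extends uniquely to it. Let $\Psi:\mathsf K^b(\sC)\to\sT_1$ be the induced exact functor.

Let $0\to N\to P\to M\to0$ be exact in $\sC$. Let $E\in\mathsf K^b(\sC)$ be the cone of $N\to P$, and let $c:E\to M$ be the natural map. Both $\Psi E$ and $FM$ are cones of $FN\to FP$. So there is an isomorphism $\gamma:\Psi E\to FM$ compatible with the maps from $FP$. The difference $\gamma-\Psi(c)$ factors through a morphism $FN[1]\to FM$, which is zero. Hence $\Psi(c)$ is invertible.

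Thus $\Psi$ kills short exact sequences, and therefore all bounded acyclic complexes. By the universal property of dg quotients \cite[Thm.~1.6.2]{Dri}, $\psi$ extends uniquely to the quotient $\Der^b_{\dg}(\sC)$ by the acyclic complexes.

(3) Apply (1) and (2) to the identity of $\sT_2$. We get a morphism $\epsilon:\Der^b_{\dg}(\sC)\to\sT_2^{\dg}$ lifting the inclusion of $\sC$. For $N\in\sC$, it induces a morphism of $\delta$-functors
\[
\Ext^k_\sC(\cdot,N)\to\Hom_{\sT_2}(\cdot,N[k])\qquad(k\geq0),
\]
which is bijective for $k=0$. Both sides are effaceable for $k>0$, the right-hand one by Lemma \ref{covers}(i). So this morphism is an isomorphism. Negative extensions vanish on both sides, and $\sC$ generates both triangulated categories. Hence $\epsilon$ is invertible in $\Hqe$, and $\phi=\psi\circ\epsilon^{-1}$ is the unique morphism with the required property.
\end{proof}

\end{document}
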